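# A Converse to the Reputation Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A patient player obtains his Stackelberg payoff if his short-lived opponents suspect that he is committed to the Stackelberg action. I prove a converse in which the opponents' model of the commitment type is an arbitrary stochastic process. With smooth best responses, one likelihood statistic determines the shortfall from the Stackelberg payoff in every equilibrium. It does so up to a constant factor when the Stackelberg action is completely mixed, and up to a logarithm in general. The reputation effect survives in all finite games if and only if no test rejects the opponents' model at an exponential rate against play close to the commitment action. It collapses in all finite games if and only if the model is rejected at every exponential rate against all noisy play.

## 1. Introduction

A firm that cannot commit to quality may still be paid as if it could. Fudenberg and Levine (1989, 1992) explain why. If customers attach some probability to a type that always takes a given action, a patient firm can imitate that type. In every equilibrium it then obtains nearly the payoff from committing to the action. This theorem identifies beliefs that suffice. It does not say what the customers must believe.

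Vong (2026) shows that the question matters. He lets the short-lived players hold an arbitrary model of the commitment type's signals, and proves that this subjective process can match the truth for any fixed number of periods while eliminating all gains from reputation. He also gives sufficient conditions for each outcome. The guarantee survives if the truth has a vanishing entropy rate relative to the subjective process. The gains collapse if that process is discredited faster than exponentially. A wide gap separates these conditions, and he leaves a characterization open.

The difficulty lies in necessity. A guarantee follows from a single deviation, whereas a converse must cover every equilibrium. Moreover, equilibrium payoffs can be high even when the posterior on commitment is negligible almost all the time.

I prove a converse without restricting the subjective process. Any prior over any family of commitment strategies is summarized by one such process, so the results also apply to correctly specified models.

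My first result determines the cost of reputation (Theorem 1). Measure the audience's doubt by $\sqrt{(1-\delta)\log(1/\mu)}$, where $\delta$ is the discount factor and $\mu$ is the posterior on commitment. Charge each strategy for the doubt it creates and for its static loss relative to Stackelberg play, and take the cheapest strategy. When best responses are smooth, this number gives the order of the shortfall from the Stackelberg payoff in every equilibrium. The constants depend only on the stage game. The two bounds match when the Stackelberg action is completely mixed, and otherwise differ by at most a logarithm.

My second result characterizes survival (Theorem 2). The reputation effect survives in all finite games exactly when the subjective process cannot be rejected, at an exponentially small significance level, by a test that has power against every strategy close to the commitment action. For a generic finite game, the same criterion decides whether the Stackelberg payoff is obtained, and if one equilibrium obtains it then all do (Theorem 3).

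My third result characterizes collapse (Theorem 4). Reputation is worthless in all finite games exactly when the subjective process is rejected at every exponential rate under all noisy play. Any process that escapes such rejection, however inaccurate, raises every equilibrium payoff in some game along a sequence of discount factors tending to one.

The results have two limitations. Theorem 1 gives the order of the shortfall rather than its exact value. Theorem 4 concerns all games at once, and I do not characterize collapse in one given game.

**Related literature.** The model and the question are those of Vong (2026), and the sufficiency half of Theorem 4 is essentially his. My payoff guarantee develops the merging approach of Sorin (1999) and the entropy method of Gossner (2011). It replaces expected log-likelihood, which is sensitive to rare histories, by a concave and truncated statistic for which a converse holds.

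The converse uses an idea of Fudenberg, Kreps, and Maskin (1990): a player who mixes must be willing to take the costliest action in the support. Pei (2021) applies this idea to reputations among payoff types. Its counterpart under imperfect monitoring is the score program of Fudenberg and Levine (1994). My addition is to perturb play by an amount proportional to current doubt, which links incentives to likelihoods.

Pei (2022) characterizes when a mixed commitment payoff can be secured under interdependent values, and Deb and Ishii (2025) study which commitment types restore the guarantee under uncertain monitoring. I keep private values and known monitoring. I know of no earlier converse for arbitrary commitment types in this setting.

Theorem 2 follows Dekel, Fudenberg, and Morris (2006) in asking which notion of closeness preserves a prediction in all games. Tests against an adaptive alternative are studied by Brandão, Harrow, Lee, and Peres (2020). Section 8 uses the prior-mass and testing arguments of Ghosal, Ghosh, and van der Vaart (2000).

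## 2. Motivating example

A firm exerts high or low effort each period, producing a good signal with probability $p$ or $p'$, where $0<p'<p<1$. By mixing, it can produce a good signal with any probability $x\in[p',p]$. A consumer buys a quantity $b\in[0,1]$ at cost $b^2/2$ and values it at $b$ if the signal is good and at zero otherwise. Her purchase therefore equals her forecast of a good signal.

The firm earns $b-b^2/2-kx$, where $0<k<1-p'$. Low effort is dominant in the stage game. With commitment, the firm would choose $x^*=\min\{1-k,p\}$.

Consumers attach a small probability to a firm committed to $x^*$, but misunderstand its signals. Consider two cases.

1. They expect a committed firm to make up for bad luck, in the spirit of Rabin (2002). If fewer than $x^*t$ of its first $t$ signals were good, they forecast a good signal with probability $x^+\in(x^*,1)$. Otherwise they forecast $x^*$.
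2. They forecast $x^*$ except at audit dates $t=n^2$, $n\ge1$, when they believe that a committed firm produces a bad signal with probability $e^{-n}$.

The first belief is wrong about half the time, and its entropy rate is arbitrarily large when $x^+$ is near one. Yet if $x^*<p$, every equilibrium payoff converges to the Stackelberg payoff. The firm can work slightly harder than a committed firm and so avoid the histories at which consumers err. If $x^*=p$, it has no room to do so, and the same belief keeps every equilibrium payoff bounded away from the Stackelberg payoff.

The second belief is exactly right at all but a vanishing fraction of dates. It nevertheless keeps every equilibrium payoff bounded away from the Stackelberg payoff, whether or not $x^*<p$. Appendix A verifies these claims.

Thus neither the entropy rate nor the frequency of forecast errors decides whether reputation works. The right criterion must account for the strategies available to the firm.

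## 3. Model

A long-lived player 1, with discount factor $\delta$, meets a new player 2 at each date $t=0,1,\dots$. They move simultaneously. Player 1's action generates a signal in a finite set $Y$, and the public history is the sequence of past signals $h_t\in Y^t$.

A *monitoring structure* is a finite action set $A$ with signal distributions $(\rho_a)_{a\in A}$, not all equal, such that $\underline\rho:=\min_{a,y}\rho_a(y)>0$. A *game* adds a compact metric action set $B$ for player 2 and continuous payoffs $u(a,b)$ and $\tilde v(b,y)$. I extend $\rho$, $u$, and $\tilde v$ linearly. The set $\mathrm{BR}(q)\subseteq\Delta(B)$ contains player 2's best responses to a forecast $q\in\Delta(Y)$. The norm $\|\cdot\|$ is total variation.

A game is *finite* if $B$ is finite. It is *smooth* if the best response $b(q)$ is always unique and $u(a,q):=u(a,b(q))$ is Lipschitz in $q$. The game in Section 2 is smooth. So is any finite game after adding logit taste shocks for player 2, with $B$ taken to be her simplex of choice probabilities.

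Player 2 believes that, with probability $\mu_0\in(0,1)$, player 1 is a commitment type whose signals follow a *subjective process* $F\in\Delta(Y^\infty)$. Otherwise he is normal. A normal-type strategy $\zeta$ consists of maps $\zeta_t:Y^t\to\Delta(A)$. It induces a signal process $L^\zeta$, with expectation $\mathbf E_\zeta$. If player 2 expects $\zeta$, her posterior on commitment is

$$\mu_t^\zeta=\frac{\mu_0F(h_t)}{\mu_0F(h_t)+(1-\mu_0)L^\zeta(h_t)}.$$

**Definition 1.** An *equilibrium* is a normal-type strategy $\sigma$ and responses $\beta_t:Y^t\to\Delta(B)$ such that $\sigma$ is optimal against $\beta$, and $\beta_t\in\mathrm{BR}(q_t)$ at every history. Here $q_t$ is the forecast of the process $Q=\mu_0F+(1-\mu_0)L^\sigma$.

Equilibria exist by the truncation argument of Fudenberg and Levine (1983), as in Vong (2026). For a process $P$ and history-dependent quantities $x_t$, write

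$$\langle x_t\rangle_P:=\mathbf E_P\Big[(1-\delta)\sum_{t\ge0}\delta^tx_t\Big],$$

and write $\langle x_t\rangle_\zeta$ when $P=L^\zeta$. The normal type's equilibrium payoff is $U=\langle u(\sigma_t,\beta_t)\rangle_\sigma$. Its infimum and supremum over equilibria are $\underline W(\delta;F)$ and $\overline W(\delta;F)$. Let $\overline W^{CI}$ be the upper limit, as $\delta\to1$, of his highest equilibrium payoff when he is known to be normal.

The *commitment payoff* of an action $\alpha$ and the *Stackelberg payoff* are

$$R(\alpha):=\min_{\beta\in\mathrm{BR}(\rho_\alpha)}u(\alpha,\beta),\qquad U^*:=\max_{\alpha,\ \beta\in\mathrm{BR}(\rho_\alpha)}u(\alpha,\beta).$$

A maximizer is a *Stackelberg pair*. The game has a *commitment problem* if no Stackelberg pair is a Nash equilibrium of the stage game.

## 4. Benchmark

Let $P^\alpha$ be the i.i.d. process with marginal $\rho_\alpha$. Its entropy rate relative to $F$ is

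$$\overline D(P^\alpha\Vert F):=\limsup_{T\to\infty}\tfrac1TD(P^\alpha_T\Vert F_T),$$

where $D$ is relative entropy and a subscript $T$ denotes the marginal on $Y^T$. Vong (2026, Proposition 4) shows that, in a finite game, $\overline D(P^\alpha\Vert F^n)\to0$ implies

$$\liminf_{n\to\infty}\liminf_{\delta\to1}\underline W(\delta;F^n)\ge R(\alpha).\tag{1}$$

The case $F^n=P^\alpha$ is the theorem of Fudenberg and Levine (1992).

Following Vong, the reputation effect *survives* under $F$ if $\liminf_{\delta\to1}\underline W(\delta;F)>\overline W^{CI}$. It *collapses* if $\limsup_{\delta\to1}\overline W(\delta;F)\le\overline W^{CI}$. I use one of his results, and only for Theorem 4.

**Lemma 0** (Vong, 2026, Lemma 3). *Fix a finite game and $\eta>0$. There are $K_0>0$ and $\delta_0<1$ such that the following holds for every $F$, every $\delta>\delta_0$, and every equilibrium. At any history where the posterior odds of commitment are at most $e^{-K_0/(1-\delta)}$, the normal type's continuation payoff is at most $\overline W^{CI}+\eta$.*

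## 5. The cost of reputation

In this section I determine how far equilibrium payoffs fall below $U^*$.

**Definition 2.** The *doubt* created by a strategy $\zeta$ at date $t$ is

$$\psi_t^\zeta:=\min\Big\{1,\sqrt{(1-\delta)\log(1/\mu_t^\zeta)}\Big\}.$$

Given a loss function $s:\Delta(A)\to\mathbf R_+$, the *imitation cost* is

$$J(\delta,F;s):=\inf_\zeta\ \big\langle s(\zeta_t)+\psi_t^\zeta\big\rangle_\zeta .$$

This is the value of a decision problem. It involves no incentive constraint or fixed point.

**Theorem 1** (Cost of reputation). *Fix a smooth game with a commitment problem, and let $s(\alpha):=U^*-u(\alpha,\rho_\alpha)$. There are constants $c,C,\bar\mu>0$ and $\bar\delta<1$, depending only on the game, with the following property. For every $\delta\ge\bar\delta$, every $\mu_0\le\bar\mu$, and every $F$, every equilibrium payoff $U$ satisfies*

$$\frac{cJ}{\log(e+1/J)}\le U^*-U\le CJ,\qquad\text{where } J=J(\delta,F;s).\tag{2}$$

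*Suppose also that, at every Stackelberg pair $(\alpha,\beta)$, the payoff $u(\cdot,\beta)$ is not constant on the support of $\alpha$. Then*

$$cJ\le U^*-U\le CJ.\tag{3}$$

The additional condition holds whenever all Stackelberg actions are completely mixed. I do not know whether the logarithm in (2) is needed without it.

Because the constants are uniform, $F$ and $\mu_0$ may vary with $\delta$. Under (3), the shortfalls of any two equilibria are within a fixed multiple of each other. Under either bound, the best equilibrium payoff converges to $U^*$ if and only if the worst does. No belief about commitment makes the Stackelberg payoff attainable without also guaranteeing it.

I sketch the proof in three steps. Formal proofs of all results are in Appendix B. Let

$$\omega:=\sqrt{(1-\delta)\log\big(e/(1-\mu_0)\big)}.$$

**Step 1.** Doubt controls forecast errors.

**Proposition 1.** *There is a universal constant $C$ such that, for every $\delta\ge1/2$, every strategy $\zeta$, and every full-support process $Q\ge\mu_0F$ with forecasts $q_t$,*

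$$\big\langle\|q_t-\rho_{\zeta_t}\|\big\rangle_\zeta\le C\big(\langle\psi^\zeta_t\rangle_\zeta+\omega\big).$$

A deviation to a strategy with low imitation cost is therefore forecast accurately. This gives the upper bound on the shortfall.

**Step 2.** Doubt is costly in every equilibrium. Measure player 1's temptation by either of

$$\tau_1(\alpha,\beta):=\max_a\,[u(a,\beta)-u(\alpha,\beta)],\qquad \tau_2(\alpha,\beta):=\max_a\,\alpha(a)[u(a,\beta)-u(\alpha,\beta)].$$

The hypothesis of the next result says that, under an accurate forecast, a payoff near $W$ requires both a small loss and a positive temptation.

**Proposition 2.** *Let $\delta\ge1/2$, let $s$ be a Lipschitz loss function, and let $\tau\in\{\tau_1,\tau_2\}$. Suppose that $W\in\mathbf R$, $\gamma>0$, and $\Lambda\ge0$ satisfy*

$$u(\alpha,\beta)-\eta\,\tau(\alpha,\beta)\le W-\gamma\,[s(\alpha)+\eta]+\Lambda\|q-\rho_\alpha\|\tag{4}$$

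*for all $\alpha$, $q$, $\beta\in\mathrm{BR}(q)$, and $\eta\in[0,1/2]$. Take an equilibrium $(\sigma,\beta)$ with payoff $U$, and set $\Gamma:=\omega+(W-U+3\Lambda\omega)/\gamma$. Then $\Gamma\ge\omega$, and:*

*(a) $\langle s(\sigma_t)\rangle_\sigma\le\Gamma$, and $\delta^t\,\mathbf E_\sigma[\psi_t^\sigma]\le C\Gamma$ for every $t$.*

*(b) $J(\delta,F;s)\le C\,\Gamma\log(e+1/\Gamma)$.*

*(c) If $\tau=\tau_2$, then $J(\delta,F;s)\le C\Gamma$.*

*The constant $C$ depends only on $\underline\rho$ and, in (c), on the Lipschitz constant of $s$.*

For intuition, suppose that player 1 mixes and that current doubt is $\psi$. Let him put about $\eta$ less weight on the tempting action for the next $1/(1-\delta)$ periods. His flow payoff falls by order $\eta$. Since he is indifferent, the equilibrium must repay him.

Repayment above the Stackelberg level requires forecasts that differ from his equilibrium action, and hence a restored belief in commitment. But a perturbation of size $\eta$ can raise the log-odds of commitment only by order $\eta^2/(1-\delta)$, while the deficit is $\psi^2/(1-\delta)$. If $\eta$ is a small multiple of $\psi$, the belief is not restored. The repayment must then come from a gap, of order $\psi$, between his continuation payoff and the Stackelberg payoff.

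If the tempting action is not played, the perturbation puts negative weight on it. The payoff inequality remains valid, but the perturbation is no longer a strategy. This accounts for the logarithm in (b).

**Step 3.** In a smooth game with a commitment problem, (4) holds with $W=U^*$. When the prior is small, initial doubt dominates $\omega$, and the two propositions give Theorem 1.

## 6. Survival

This section restates a vanishing imitation cost in terms of hypothesis tests and applies it to finite games. Fix a monitoring structure, a prior $\mu_0\in(0,1)$, and an action $\alpha$. Let

$$s_\alpha(\alpha'):=\|\rho_{\alpha'}-\rho_\alpha\|,\qquad d_T(\zeta):=\mathbf E_\zeta\Big[\frac1T\sum_{t<T}s_\alpha(\zeta_t)\Big].$$

Thus $d_T(\zeta)$ is the average distance of $\zeta$ from $\alpha$.

**Definition 3.** An *$\varepsilon$-test* of $F$ against $\alpha$ at horizon $T$ is a rejection rule $\varphi:Y^T\to[0,1]$ such that

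$$\mathbf E_F[\varphi]\le e^{-\varepsilon T}\qquad\text{and}\qquad \mathbf E_\zeta[\varphi]\ge\varepsilon-d_T(\zeta)\ \text{ for every }\zeta.$$

The *refutation rate* $\operatorname{ref}(\alpha;F)\in[0,1]$ is the supremum of those $\varepsilon\ge0$ for which an $\varepsilon$-test exists at infinitely many horizons.

An $\varepsilon$-test has exponentially small size, and it has power at least $\varepsilon/2$ against every strategy within $\varepsilon/2$ of $\alpha$.

**Theorem 2** (Survival). *For any sequence $(F^n)$ of subjective processes, the following are equivalent, where games have the given monitoring structure.*

*(i) $\operatorname{ref}(\alpha;F^n)\to0$.*

*(ii) The guarantee (1) holds in every finite game.*

*(iii) In every finite game, (1) holds with $\overline W$ in place of $\underline W$.*

*(iv) In every finite game with $R(\alpha)>\overline W^{CI}$, the reputation effect survives under $F^n$ for all large $n$.*

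The theorem identifies exactly when a misspecification is slight enough to preserve reputation effects. Applied to a constant sequence, it says that $F$ secures the commitment payoff of $\alpha$ in all finite games if and only if $\alpha$ belongs to the *effective support*

$$S(F):=\{\alpha:\operatorname{ref}(\alpha;F)=0\}.$$

The proof joins Propositions 1 and 2 through the following duality. Write $\overline J(\alpha;F):=\limsup_{\delta\to1}J(\delta,F;s_\alpha)$.

**Proposition 3.** *There are universal constants $c,C>0$ such that*

$$c\operatorname{ref}(\alpha;F)^{3/2}\le\overline J(\alpha;F)\le C\operatorname{ref}(\alpha;F)^{1/4}.$$

If each test can be evaded by some strategy close to $\alpha$, the minimax theorem gives one such strategy that evades all tests. That strategy passes its own likelihood-ratio test and therefore creates little doubt.

The criterion also applies to a single finite game, provided that the game is generic.

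**Theorem 3** (Stackelberg payoffs). *Fix a monitoring structure, a finite set $B$, and a process $F$. For an open and dense set of payoffs $(u,\tilde v)$, the Stackelberg pair $(\alpha^*,b^*)$ is unique and, if the game has a commitment problem,*

$$\alpha^*\in S(F)\iff\lim_{\delta\to1}\underline W(\delta;F)=U^*\iff\lim_{\delta\to1}\overline W(\delta;F)=U^*.$$

**Remark 1** (Entropy rate). Appendix A.1 shows that $\overline J(\alpha;F)\le\overline D(P^\alpha\Vert F)^{1/2}$. Theorem 2 therefore contains the entropy-rate criterion of Section 4. The first belief in Section 2 shows that this criterion is not necessary.

**Remark 2** (Genericity). Theorem 3 does not hold for all payoffs. Suppose that a consumer with two actions trusts a firm when her forecast of a binary signal exceeds a threshold, and that the Stackelberg action generates exactly this threshold. Let $F$ be i.i.d. at the threshold. Then $\alpha^*\in S(F)$. But the commitment type never changes her best response, so the equilibria are those of the complete-information game.

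## 7. Collapse

I now ask when a subjective process is worthless. Let $\mathcal P_\varepsilon$ be the set of processes under which every signal has conditional probability at least $\varepsilon$ after every history. For $\varepsilon\in(0,1/|Y|]$ and $K>0$, define

$$\operatorname{pass}_T(\varepsilon,K):=\sup_{P\in\mathcal P_\varepsilon}P\big(F(h_T)\ge e^{-KT}\big).$$

The test that rejects when $F(h_T)<e^{-KT}$ has size at most $e^{-(K-\log|Y|)T}$. Hence $\operatorname{pass}_T(\varepsilon,K)\to0$ for all $\varepsilon$ and $K$ means that $F$ is rejected at every exponential rate, with power tending to one against all noisy play.

**Theorem 4** (Collapse). *Fix $Y$, $\mu_0$, and $F$, and consider finite games with any monitoring structure on $Y$.*

*(a) The reputation effect collapses in every such game if and only if $\operatorname{pass}_T(\varepsilon,K)\to0$ for all $\varepsilon$ and $K$. Otherwise, some such game has $\limsup_{\delta\to1}\underline W(\delta;F)>\overline W^{CI}$.*

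*(b) The reputation effect survives in some such game if and only if $\liminf_T\operatorname{pass}_T(\varepsilon,K)>0$ for some $\varepsilon$ and $K$.*

Vong (2026) observes that faster-than-exponential separation is not necessary for collapse in a given game. Part (a) shows that it is the only way to obtain collapse in all games. By part (b), any process whose conditional probabilities are bounded away from zero supports a reputation in some game, even if it bears no resemblance to the truth.

To prove necessity, I construct a game in which player 2 stays out only if she is almost certain that a particular signal will occur. Such forecasts incur a very large likelihood loss against noisy play. A process that loses only $K$ per period does better, so a Bayesian who gives it positive weight can rarely stay out.

## 8. Stationary commitment types

In this final section I compute the cost of reputation in the classical setting. The commitment type draws a signal distribution $f$ from a prior $\pi$ on $\Delta(Y)$ and generates i.i.d. signals, so that $F=\int f^{\infty}\,\pi(df)$. The prior is arbitrary and may be misspecified.

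Appendix A.3 shows that $\alpha\in S(F)$ if and only if $\rho_\alpha\in\operatorname{supp}\pi$. By Theorem 3, in generic finite games with a commitment problem, the Stackelberg payoff is thus obtained exactly when the prior's support contains the Stackelberg signal distribution.

In smooth games one can say more. With $s$ as in Theorem 1, define

$$g(f):=\min_\alpha\big[s(\alpha)+\|\rho_\alpha-f\|\big],\qquad r^*:=\inf\big\{r>0:\mu_0\,\pi(g\le r)\ge e^{-r^2/(1-\delta)}\big\}.$$

**Proposition 4.** *Fix a smooth game with a commitment problem. There are $c,C>0$ such that, for all $\delta\ge\bar\delta$, $\mu_0\le\bar\mu$, and $\pi$, every equilibrium payoff satisfies*

$$c\min\{1,r^*\}\le U^*-U\le C\min\{1,r^*\}.$$

There is no logarithmic gap here, even for pure Stackelberg actions. As $\delta\to1$, $r^*$ converges to the minimum of $g$ on the support of $\pi$. With a single Stackelberg type, $r^*=\sqrt{(1-\delta)\log(1/\mu_0)}$. This is the rate given by Gossner's (2011) bound, so no equilibrium improves on that bound by more than a constant factor. If instead $\pi(g\le r)=\exp(-r^{-k})$ for small $r$, the shortfall is of order $(1-\delta)^{1/(2+k)}$.

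## Appendix A. Omitted details

### A.1 Entropy rate and imitation cost

Under constant play of $\alpha$, we have $1/\mu_t\le(1+P^\alpha(h_t)/F(h_t))/\mu_0$. Write $\log(1+z)=\log z+\log(1+1/z)$ and apply Jensen's inequality to the second term. This gives $\mathbf E[\log(1/\mu_t)]\le D(P_t^\alpha\Vert F_t)+\log(2/\mu_0)$. Since $(1-\delta)\langle t\rangle\le1$, a second application of Jensen's inequality gives

$$\limsup_{\delta\to1}J(\delta,F;s)\le s(\alpha)+\overline D(P^\alpha\Vert F)^{1/2}.\tag{5}$$

### A.2 The motivating example

By Theorem 1, it suffices to determine whether $J$ vanishes.

Take the first belief with $x^*<p$. If the firm always plays $x^*+\varepsilon$, its record is behind at date $t$ with probability at most $e^{-2\varepsilon^2t}$. The entropy rate of this play relative to $F$ is therefore $O(\varepsilon^2)$. Letting $\varepsilon\to0$ in (5) gives $J\to0$.

If $x^*=p$, then under any strategy the record is behind with at least the probability obtained under constant high effort, which tends to $1/2$. At those histories the forecast of $F$ is off by at least $x^+-p$. Proposition 1 with $Q=F$ gives $\liminf_{\delta\to1}J>0$.

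For the second belief, let $N=\lceil1/(1-\delta)\rceil$ and fix any strategy $\zeta$. The factors of $F(h_N)/L^\zeta(h_N)$ at non-audit dates have a product with mean one. This product is at most $4$ with probability at least $3/4$.

Audit $n$ contributes at least $n\mathbf 1\{\text{bad signal}\}+\log\underline\rho$ to $\log(L^\zeta/F)$, and a bad signal has conditional probability at least $1-p$. By comparison with independent signals and Chebyshev's inequality, the audits contribute at least $(1-p)N/4$ with probability tending to one, uniformly in $\zeta$. Thus $\mathbf E_\zeta[\psi^\zeta_N]$ is bounded away from zero. By Lemma 1 below, so is $J$.

### A.3 Effective support of a stationary prior

Suppose that $\rho_\alpha\in\operatorname{supp}\pi$. For any neighborhood $V$ of $\rho_\alpha$, convexity gives

$$D(P^\alpha_T\Vert F_T)\le-\log\pi(V)+T\sup_{f\in V}D(\rho_\alpha\Vert f),$$

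as in Vong (2026, Remark 2). The entropy rate is therefore zero, and $\alpha\in S(F)$ by (5) and Proposition 3.

Suppose instead that $\rho_\alpha$ is at distance $d>0$ from $\operatorname{supp}\pi$. Reject when the empirical signal distribution is within $d/2$ of $\rho_\alpha$. By Hoeffding's inequality, this test has size at most $2^{|Y|}e^{-d^2T/2}$. Under $\zeta$, the expected distance of the empirical distribution from $\rho_\alpha$ is at most $d_T(\zeta)+O(T^{-1/2})$. For large $T$, the power is thus at least $1/2$ whenever $d_T(\zeta)\le d/8$. Hence $\operatorname{ref}(\alpha;F)\ge d^2/8$.

## Appendix B. Proofs

### B.1 Preliminaries

Throughout, $\delta\ge1/2$ and $N:=\lceil1/(1-\delta)\rceil$. Then

$$1\le(1-\delta)N\le3/2,\qquad 1/8\le\delta^N\le1/e,\qquad\omega\ge\sqrt{1-\delta}.$$

Constants $c$ and $C$ may change from line to line. Write $O_t^\zeta:=\mu_t^\zeta/(1-\mu_t^\zeta)$ for the posterior odds.

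**Lemma 1.** *If $t\le t'$, then $\mathbf E_\zeta[\psi_t^\zeta]\le3\,\mathbf E_\zeta[\psi^\zeta_{t'}]$.*

**Proof.** The odds are a martingale under $L^\zeta$. Given $h_t$, we therefore have $O^\zeta_{t'}\le2O^\zeta_t$ with probability at least $1/2$. On this event,

$$1/\mu^\zeta_{t'}\ge1+1/(2O^\zeta_t)\ge(1/\mu^\zeta_t)^{1/2},$$

so $\psi^\zeta_{t'}\ge\psi^\zeta_t/\sqrt2$. ∎

Next, let $\sigma$ be optimal against $\beta$, with payoff $U$. Fix $\tau\in\{\tau_1,\tau_2\}$ and let $a_t$ attain the maximum in $\tau(\sigma_t,\beta_t)$. Set $m_t:=1$ if $\tau=\tau_1$, and $m_t:=\sigma_t(a_t)$ if $\tau=\tau_2$. Given history-dependent numbers $\eta_t\in[0,\underline\rho]$, define the *tilt*

$$\zeta_t:=\sigma_t+\eta_tm_t(\sigma_t-a_t),\tag{6}$$

where $a_t$ is identified with a point mass. The vector $\rho_{\zeta_t}$ is a probability distribution because $\eta_t\le\underline\rho$. Let $P$ be the process with these conditional distributions. If $\tau=\tau_2$, then $\zeta_t\in\Delta(A)$, so $\zeta$ is a strategy and $P=L^\zeta$.

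**Lemma 2.** $U\le\langle u(\sigma_t,\beta_t)-\eta_t\tau(\sigma_t,\beta_t)\rangle_P$.

**Proof.** Every history has positive probability, so $\sigma$ is optimal after every history. Its continuation payoffs $V$ satisfy

$$V(h_t)\ge(1-\delta)u(\alpha,\beta_t)+\delta\sum_y\rho_\alpha(y)V(h_ty)$$

for $\alpha=a_t$, and with equality for $\alpha=\sigma_t$. Multiply the equality by $1+\eta_tm_t$ and subtract $\eta_tm_t$ times the inequality. This gives

$$V(h_t)\le(1-\delta)\big[u(\sigma_t,\beta_t)-\eta_t\tau(\sigma_t,\beta_t)\big]+\delta\,\mathbf E_P[V(h_{t+1})\mid h_t].$$

Since $V$ is bounded, iteration proves the claim. ∎

### B.2 Proof of Proposition 1

Expectations are under $L^\zeta$. Let

$$Z_t:=\frac{Q(h_t)}{L^\zeta(h_t)},\qquad e_t:=\|q_t-\rho_{\zeta_t}\|,\qquad X_t:=\min\Big\{1,\sqrt{(1-\delta)\log^+(1/Z_t)}\Big\}.$$

Since $Q\ge\mu_0F$, we have $Z_t\ge(1-\mu_0)\mu_t^\zeta$, and so $X_t\le\psi_t^\zeta+\omega$.

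Any two distributions satisfy $(\sum_y\sqrt{p(y)q(y)})^2\le1-\|p-q\|^2$. For $\theta\in(0,1/2]$, Jensen's inequality therefore gives

$$\mathbf E[Z_{t+1}^\theta\mid h_t]\le Z_t^\theta(1-e_t^2)^\theta\le Z_t^\theta(1-\theta e_t^2).$$

Summing with weights $\delta^t$ and using $Z_0=1$,

$$\langle Z_t^\theta e_t^2\rangle\le\frac{1-\delta}{\theta}\,\langle1-Z_{t+1}^\theta\rangle.\tag{7}$$

Let $\mathcal D$ consist of the numbers $\kappa\in\{1,\frac12,\frac14,\dots\}$ with $\kappa^2\ge2(1-\delta)$. It contains $1$, and its least element is at most $3\omega$. For $\kappa\in\mathcal D$, take $\theta=(1-\delta)/\kappa^2$. Then $Z_t^\theta\ge1/e$ whenever $X_t<\kappa$, and $1-Z_t^\theta\le\min\{1,X_t^2/\kappa^2\}$ always. Shifting the date by one costs a factor $1/\delta\le2$. Hence (7) gives

$$\big\langle e_t^2\,\mathbf 1\{X_t<\kappa\}\big\rangle\le2e\,\big\langle\min\{\kappa^2,X_t^2\}\big\rangle.\tag{8}$$

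If $X_t<1$, the least $\kappa\in\mathcal D$ exceeding $X_t$ is at most $2X_t+3\omega$, and $e_t\le\kappa+e_t^2/\kappa$. If $X_t=1$, then $e_t\le X_t$. In both cases,

$$e_t\le2X_t+3\omega+\sum_{\kappa\in\mathcal D}\kappa^{-1}e_t^2\,\mathbf 1\{X_t<\kappa\}.$$

Summing two geometric series gives $\sum_{\kappa\in\mathcal D}\min\{\kappa,X^2/\kappa\}\le4X$. By (8), $\langle e_t\rangle\le(2+8e)\langle X_t\rangle+3\omega$. ∎

### B.3 Proof of Proposition 2

Posteriors, odds, and doubts without a superscript refer to $\sigma$. Block $k$ consists of the dates $kN,\dots,(k+1)N-1$. Fix a set $I$ of blocks. For $t$ in a block $k\in I$, let

$$\eta_t:=\tfrac14\underline\rho\,\min\{\psi_t,\psi_{kN}\},$$

and let $\eta_t:=0$ otherwise. Define $\zeta$ and $P$ by (6). Because $\underline\rho\le1/2$, for $t$ in block $k$ we have

$$\chi_t^2:=\sum_y\frac{(\rho_{\zeta_t}(y)-\rho_{\sigma_t}(y))^2}{\rho_{\sigma_t}(y)}\le\frac{\eta_t^2}{\underline\rho}\le\frac{\min\{\psi_t,\psi_{kN}\}^2}{32}.\tag{9}$$

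**Step 1.** I bound the drift of the odds under $P$. Let $f_t:=F(\cdot\mid h_t)$, chosen arbitrarily if $F(h_t)=0$. Set $x(y):=\sqrt{f_t(y)/\rho_{\sigma_t}(y)}-1$, so that $\sqrt{O_{t+1}}=\sqrt{O_t}\,(1+x(y_t))$.

The Hellinger distance $H:=(\sum_y\rho_{\sigma_t}(y)x(y)^2)^{1/2}$ is at least $\|f_t-\rho_{\sigma_t}\|$, and $\sum_y\rho_{\sigma_t}(y)x(y)=-H^2/2$. By the Cauchy–Schwarz inequality,

$$\mathbf E_P[x(y_t)\mid h_t]\le-\tfrac12H^2+\chi_tH\le\chi_t^2-\tfrac14\|f_t-\rho_{\sigma_t}\|^2.\tag{10}$$

**Step 2.** I show that forecasts stay close to $\rho_{\sigma_t}$ under $P$. Let $\phi_t:=\log(1+\sqrt{O_t})$ and $w_t:=\sqrt{O_t}/(1+\sqrt{O_t})$. Then

$$\phi_{t+1}-\phi_t=\log(1+w_tx(y_t))\le w_tx(y_t).$$

By (9) and the inequality $\log(1+z)\le\sqrt z$,

$$w_t\chi_t^2\le\tfrac1{32}(1-\delta)\sqrt{O_t}\,\log(1+1/O_t)\le\tfrac1{32}(1-\delta),$$

where the left side is zero if $O_t=0$. Also $w_t\ge\mu_t^2/2$ and $\|q_t-\rho_{\sigma_t}\|=\mu_t\|f_t-\rho_{\sigma_t}\|$. Thus (10) implies

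$$\|q_t-\rho_{\sigma_t}\|^2\le8\,\mathbf E_P[\phi_t-\phi_{t+1}\mid h_t]+\tfrac14(1-\delta).$$

The sequence $\phi_t$ is nonnegative and grows at most linearly, so

$$\sum_t\delta^t\,\mathbf E_P[\phi_t-\phi_{t+1}]\le\phi_0\le\log2+\tfrac12\log\frac1{1-\mu_0}.$$

Hence $\langle\|q_t-\rho_{\sigma_t}\|^2\rangle_P\le6\omega^2$, and so $\langle\|q_t-\rho_{\sigma_t}\|\rangle_P\le3\omega$. Lemma 2 and (4) now give

$$\langle s(\sigma_t)+\eta_t\rangle_P\le\Gamma-\omega.\tag{11}$$

In particular, $\Gamma\ge\omega$.

**Step 3.** I show that the tilt does not remove doubt within a block. Fix $k\in I$, a history $h_{kN}$ with posterior $\mu$, and a date $t$ in block $k$.

Suppose that $0<\mu\le1/32$. By (9) and (10),

$$\mathbf E_P\big[\sqrt{O_t}\mid h_{kN}\big]\le\sqrt{2\mu}\,\exp(N\psi_{kN}^2/32)\le\sqrt2\,\mu^{1/2-1/16}.$$

By Markov's inequality, $\mu_t>\mu^{1/4}$ has conditional probability at most $\sqrt2\,\mu^{5/16}<1/2$. Outside that event, $\psi_t\ge\psi_{kN}/2$.

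If $\mu=0$, then $\psi_t=1$. If $\mu>1/32$, then $\psi_{kN}\le2\omega$. In all cases,

$$\mathbf E_P[\eta_t\mid h_{kN}]\ge\tfrac1{16}\underline\rho\,(\psi_{kN}-2\omega).$$

Block $k$ has discounted weight $\delta^{kN}(1-\delta^N)\ge\delta^{kN}/2$, and these weights sum to one. Therefore (11) implies

$$\sum_{k\in I}\delta^{kN}\,\mathbf E_P[\psi_{kN}]\le C\Gamma.\tag{12}$$

**Step 4.** I prove (a) and (b). With $I=\varnothing$, (11) gives $\langle s(\sigma_t)\rangle_\sigma\le\Gamma$. With $I=\{k\}$, the processes $P$ and $L^\sigma$ agree on $h_{kN}$, so (12) gives $\delta^{kN}\mathbf E_\sigma[\psi_{kN}]\le C\Gamma$. Lemma 1 and $\delta^N\ge1/8$ extend this bound to every date, proving (a).

Since doubt is at most one,

$$\langle\psi_t\rangle_\sigma\le(1-\delta)\sum_t\min\{C\Gamma,\delta^t\}\le C\,\Gamma\log(e+1/\Gamma).$$

Using $\sigma$ in the definition of $J$ proves (b).

**Step 5.** I prove (c). Let $\tau=\tau_2$ and let $I$ contain all blocks, so that $\zeta$ is a strategy. Since $\|\zeta_t-\sigma_t\|\le\eta_t$ and $s$ is Lipschitz, (11) gives $\langle s(\zeta_t)\rangle_\zeta\le C\Gamma$.

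Let $M_j$ be the product of $\rho_{\zeta_t}(y_t)/\rho_{\sigma_t}(y_t)$ over block $j$. Then $1/\mu^\zeta_{kN}\le(1/\mu_{kN})\prod_{j<k}(1+M_j)$, so

$$\psi^\zeta_{kN}\le\psi_{kN}+\sum_{j<k}\sqrt{(1-\delta)\log(1+M_j)}.$$

Under $\zeta$, each factor of $M_j$ has conditional mean $1+\chi_t^2$. By (9), $\mathbf E_\zeta[M_j\mid h_{jN}]\le\exp(N\psi_{jN}^2/32)$. By Jensen's inequality, the $j$th square root has conditional mean at most $\omega+\psi_{jN}$. Since $\sum_{k>j}\delta^{kN}\le\delta^{jN}$, (12) gives

$$\sum_k\delta^{kN}\,\mathbf E_\zeta[\psi^\zeta_{kN}]\le\sum_k\delta^{kN}\big(2\,\mathbf E_\zeta[\psi_{kN}]+\omega\big)\le C\Gamma.$$

Finally, Lemma 1 gives $\langle\psi_t^\zeta\rangle_\zeta\le3\sum_k\delta^{kN}\mathbf E_\zeta[\psi^\zeta_{(k+1)N}]\le C\Gamma$. Using $\zeta$ in the definition of $J$ proves (c). ∎

### B.4 Proof of Theorem 1

Let $\lambda$ be a Lipschitz constant for the functions $u(a,\cdot)$, and write $G:=U^*-U$. Take $\tau=\tau_2$ if the theorem's additional condition holds, and $\tau=\tau_1$ otherwise.

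The continuous function $s(\alpha)+\tau(\alpha,b(\rho_\alpha))$ is positive by hypothesis, so it is at least some $\gamma\in(0,1/2]$. For $\eta\le1/2$,

$$s+\eta\tau\ge\tfrac12s+\eta(s+\tau)\ge\gamma(s+\eta).$$

Since $u-\eta\tau$ is $2\lambda$-Lipschitz in the forecast, (4) holds with $W=U^*$ and $\Lambda=2\lambda$. Thus $\Gamma=(G+K\omega)/\gamma$, where $K:=\gamma+6\lambda$.

Initial doubt $\psi_0$ is the same for all strategies. If $\mu_0\le1/2$, then

$$\psi_0/\omega\ge\tfrac12\min\big\{(1-\delta)^{-1/2},\ \sqrt{\log(1/\mu_0)}\big\}.$$

Proposition 2(a) gives $\psi_0\le C\Gamma$. Choose $\bar\delta$ and $\bar\mu$ so that $\psi_0/\omega\ge\max\{1,2CK/\gamma\}$. Then

$$G\ge K\omega\qquad\text{and}\qquad\Gamma\le2G/\gamma.\tag{13}$$

Proposition 2(c) now gives the lower bound in (3). Proposition 2(b) gives $J\le CG\log(e+1/G)$. As $G$ is bounded, this implies $J\le C\sqrt G$, and hence $\log(e+1/G)\le C\log(e+1/J)$. The lower bound in (2) follows.

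For the upper bound, no deviation $\zeta$ is profitable. By Proposition 1,

$$G\le\big\langle s(\zeta_t)+\lambda\|q_t-\rho_{\zeta_t}\|\big\rangle_\zeta\le C\big(\langle s(\zeta_t)+\psi_t^\zeta\rangle_\zeta+\omega\big).$$

Lemma 1 gives $\omega\le\psi_0\le3J$. Taking the infimum over $\zeta$ yields $G\le CJ$. ∎

### B.5 Proof of Proposition 3

For the lower bound, let $\varphi$ be an $\varepsilon$-test at a horizon $T\ge2$, with $\varepsilon\in(0,1]$. Set $\delta=1-1/T$, so that $\delta^T\ge1/4$. For any $\zeta$, we have $d_T(\zeta)\le4\langle s_\alpha(\zeta_t)\rangle_\zeta$ and, by Lemma 1, $\mathbf E_\zeta[\psi_T^\zeta]\le12\langle\psi^\zeta_t\rangle_\zeta$.

At histories where $\psi^\zeta_T<\sqrt{\varepsilon/2}$, we have $L^\zeta(h_T)\le e^{\varepsilon T/2}F(h_T)/(1-\mu_0)$. Applying Markov's inequality to the remaining histories,

$$\varepsilon\le d_T(\zeta)+\mathbf E_\zeta[\varphi]\le4\langle s_\alpha(\zeta_t)\rangle_\zeta+12\sqrt{2/\varepsilon}\,\langle\psi_t^\zeta\rangle_\zeta+\frac{e^{-\varepsilon T/2}}{1-\mu_0}.$$

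If such tests exist at infinitely many horizons, then $\overline J(\alpha;F)\ge\varepsilon^{3/2}/17$.

For the upper bound, take $\varepsilon\in(\operatorname{ref}(\alpha;F),2]$ and let $T=\lceil\varepsilon^{-1/2}/(1-\delta)\rceil$. For $\delta$ near one, there is no $\varepsilon$-test at horizon $T$. The tests of size at most $e^{-\varepsilon T}$ form a compact convex set $\Phi$. The distributions $L_T^\zeta$ also form a compact convex set, since they are characterized by requiring each vector $(L(h_ty))_{y}$ to lie in the cone generated by the $\rho_a$. On this set,

$$d_T=\frac1{2T}\sum_{t<T}\sum_{h_t,y}\big|L(h_ty)-L(h_t)\rho_\alpha(y)\big|$$

is convex and continuous. By the minimax theorem, a single strategy $\zeta$ satisfies $\mathbf E_\zeta[\varphi]+d_T(\zeta)\le\varepsilon$ for all $\varphi\in\Phi$.

The indicator of the event $L^\zeta(h_T)>e^{\varepsilon T}F(h_T)$ belongs to $\Phi$. This event therefore has probability at most $\varepsilon$ under $\zeta$, and outside it $1/\mu_T^\zeta\le e^{\varepsilon T}/\mu_0$. Use Lemma 1 before date $T$, and bound loss and doubt by one thereafter. Then

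$$J(\delta,F;s_\alpha)\le(1-\delta)T\varepsilon+3\varepsilon+3\sqrt{(1-\delta)\big(\varepsilon T+\log(1/\mu_0)\big)}+2\delta^T.$$

As $\delta\to1$, the right side tends to $\varepsilon^{1/2}+3\varepsilon+3\varepsilon^{1/4}+2\exp(-\varepsilon^{-1/2})\le C\varepsilon^{1/4}$. Let $\varepsilon$ decrease to $\operatorname{ref}(\alpha;F)$. ∎

### B.6 Proof of Theorem 2

Statement (ii) clearly implies (iii) and (iv).

**Step 1.** I show that (i) implies (ii). The feasible signal distributions form a polytope. Hence there is $r>0$ such that each of them within distance $r$ of $\rho_\alpha$ lies on a segment from $\rho_\alpha$ to a feasible distribution at distance $r$. Every feasible distribution is therefore generated by some $\alpha'$ with $\|\alpha'-\alpha\|\le s_\alpha(\alpha')/r$. Restricting strategies to these actions leaves $J(\delta,F;s_\alpha)$ unchanged.

In a finite game, $\mathrm{BR}(q)\subseteq\mathrm{BR}(\rho_\alpha)$ for $q$ near $\rho_\alpha$. There is thus a constant $C$ such that

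$$u(\alpha',\beta)\ge R(\alpha)-C\big(\|\alpha'-\alpha\|+\|q-\rho_\alpha\|\big)$$

for all $\alpha'$, $q$, and $\beta\in\mathrm{BR}(q)$. Apply this to a deviation $\zeta$ and use Proposition 1 to obtain

$$\underline W(\delta;F)\ge R(\alpha)-C\big(J(\delta,F;s_\alpha)+\omega\big).$$

Proposition 3 then gives (ii).

**Step 2.** Suppose that (i) fails. I show that (iii) fails. By Proposition 3, $\overline J(\alpha;F^n)$ is bounded away from zero along a subsequence.

Choose $y_0$ with $\gamma:=\max_a\rho_a(y_0)-\rho_\alpha(y_0)>0$. For $\varepsilon>0$, give player 2 the actions $b^0$ and $b_y$, $y\in Y$, with payoffs

$$\tilde v(b^0,y')=0,\qquad\tilde v(b_y,y')=\mathbf 1\{y'=y\}-\rho_\alpha(y)-\varepsilon,$$

$$u(a,b^0)=2+\rho_a(y_0)-\rho_\alpha(y_0),\qquad u(a,b_y)=0.$$

Then $R(\alpha)=2$. Take any $\alpha'$, $q$, $\beta\in\mathrm{BR}(q)$, and $\eta\in[0,1/2]$. With $z:=\rho_{\alpha'}(y_0)-\rho_\alpha(y_0)$,

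$$u(\alpha',\beta)-\eta\tau_1(\alpha',\beta)=\beta(b^0)\,\big[2+z-\eta(\gamma-z)\big],$$

and the bracket is positive.

If $\beta(b^0)>0$, then $q(y)\le\rho_\alpha(y)+\varepsilon$ for all $y$, so $z\le s_\alpha(\alpha')\le|Y|\varepsilon+\|q-\rho_{\alpha'}\|$. The bracket is then at most

$$2+3|Y|\varepsilon-\gamma\,[s_\alpha(\alpha')+\eta]+3\|q-\rho_{\alpha'}\|.\tag{14}$$

Expression (14) is always positive, which covers the case $\beta(b^0)=0$. Thus (4) holds with $W=2+3|Y|\varepsilon$ and $\Lambda=3$.

By Proposition 2(b), there is $\Gamma_0>0$, independent of $\varepsilon$, with the following property. For each $n$ in the subsequence, there are discount factors tending to one at which every equilibrium has $\Gamma\ge\Gamma_0$. Choose $\varepsilon$ so that $(3|Y|+1)\varepsilon\le\gamma\min\{\Gamma_0,\underline\rho\}$. Along the subsequence,

$$\liminf_{\delta\to1}\overline W(\delta;F^n)\le2+3|Y|\varepsilon-\gamma\Gamma_0\le2-\varepsilon,$$

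so (iii) fails.

**Step 3.** I show that (iv) also fails. Add a copy of each $b_y$ that gives player 2 the same payoff as $b_y$ and gives player 1 the constant payoff $2-\varepsilon$. Still $R(\alpha)=2$. Every previous equilibrium remains an equilibrium, so $\liminf_{\delta\to1}\underline W(\delta;F^n)\le2-\varepsilon$ along the subsequence.

Because $\varepsilon<\gamma$, an action maximizing $\rho_a(y_0)$ forms a stage-game equilibrium with one of the copies. Hence $\overline W^{CI}\ge2-\varepsilon$. Conversely, apply Lemma 2 with $\eta_t=\underline\rho$ to any complete-information equilibrium. By (14), its payoff is at most $\max\{2+3|Y|\varepsilon-\gamma\underline\rho,\ 2-\varepsilon\}=2-\varepsilon$. Thus $\overline W^{CI}=2-\varepsilon<R(\alpha)$, and the effect does not survive along the subsequence. ∎

### B.7 Proof of Theorem 3

Write $v(\alpha,b):=\sum_y\rho_\alpha(y)\tilde v(b,y)$, and let $A_b$ be the polytope of actions to which $b$ is a best response.

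**Step 1.** I construct the set of games. Consider the payoffs for which the Stackelberg pair is unique and, for every $b$,

$$\max_\alpha\min_{b'\ne b}\,[v(\alpha,b)-v(\alpha,b')]\ne0.$$

The displayed condition is open. It is dense because one can add a constant to $\tilde v(b,\cdot)$. Given $\tilde v$, a generic $u$ takes distinct values at the finitely many pairs $(\alpha,b)$ with $\alpha$ a vertex of $A_b$, which makes the Stackelberg pair unique. The payoffs considered thus form a dense semialgebraic set, whose interior $\mathcal G$ is dense. On $\mathcal G$, each $A_b$ is locally empty or varies continuously, so the Stackelberg pair is continuous by Berge's theorem.

An $\varepsilon$-test against $\alpha$ is an $(\varepsilon-\|\rho_\alpha-\rho_{\alpha'}\|)$-test against $\alpha'$. Hence $S(F)$ is closed, and the set $\mathcal G_1\subseteq\mathcal G$ on which $\alpha^*\notin S(F)$ is open. Let $\mathcal G_2$ be the interior of $\mathcal G\setminus\mathcal G_1$. The union $\mathcal G_1\cup\mathcal G_2$ is open and dense. Fix a game in it with a commitment problem.

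**Step 2.** I prove necessity. For small $\gamma_1>0$, the function $U^*-u(\alpha,b)-\gamma_1s_{\alpha^*}(\alpha)$ is nonnegative at every vertex of every $A_b$. It is concave in $\alpha$, and hence nonnegative throughout $A_b$. By compactness and the commitment problem, $U^*-u+\tau_1$ is bounded away from zero on the pairs with $\beta\in\mathrm{BR}(\rho_\alpha)$.

As in Appendix B.4, (4) therefore holds at $q=\rho_\alpha$, with $W=U^*$, $s=s_{\alpha^*}$, and some $\gamma>0$. Since $\mathrm{BR}$ has a closed graph, for each $\varepsilon>0$ it holds at all $q$, with the same $\gamma$, with $W=U^*+\varepsilon$, and with $\Lambda$ large enough.

Apply Proposition 2 and let $\delta\to1$ and then $\varepsilon\to0$. The inequality $\Gamma\ge\omega$ gives $\limsup_{\delta\to1}\overline W\le U^*$. Thus $\underline W\to U^*$ implies $\overline W\to U^*$. If $\overline W\to U^*$, part (b) gives $\overline J(\alpha^*;F)=0$, so $\alpha^*\in S(F)$ by Proposition 3.

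**Step 3.** I prove sufficiency. If $\alpha^*\in S(F)$, the game lies in $\mathcal G_2$. Subtract a small $\varepsilon>0$ from $\tilde v(b^*,\cdot)$. The new game is also in $\mathcal G_2$, so its Stackelberg pair $(\alpha_\varepsilon,b^*)$ has $\alpha_\varepsilon\in S(F)$, and $\alpha_\varepsilon\to\alpha^*$ as $\varepsilon\to0$. In the original game, $b^*$ is the unique best response to $\alpha_\varepsilon$. Theorem 2 gives $\liminf_{\delta\to1}\underline W\ge u(\alpha_\varepsilon,b^*)$, which tends to $U^*$. ∎

### B.8 Proof of Theorem 4

**Step 1.** I bound payoffs from above. Fix a finite game and $\eta>0$. Take $K_0$ from Lemma 0 and set $K:=2K_0/\eta+\log(1/\underline\rho)$. Suppose that $\eta\le(1-\delta)T\le2\eta$.

In any equilibrium, $L^\sigma(h_T)\ge\underline\rho^T$. If $F(h_T)<e^{-KT}$, then $O_T\le O_0e^{-2K_0/(1-\delta)}$, so Lemma 0 applies when $\delta$ is near one. Since $L^\sigma\in\mathcal P_{\underline\rho}$,

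$$\overline W(\delta;F)\le\overline W^{CI}+\eta+(\max u-\min u)\big[2\eta+\operatorname{pass}_T(\underline\rho,K)\big].$$

If $\operatorname{pass}_T\to0$ for all parameters, this proves collapse. If $\liminf_T\operatorname{pass}_T=0$ for all parameters, it gives $\liminf_{\delta\to1}\overline W\le\overline W^{CI}$, which rules out survival.

**Step 2.** I construct a game for the converse statements. Fix $\varepsilon$, $K$, and $j>0$, and let $\kappa\in(0,\varepsilon/2]$. Take $A=Y$ and

$$\rho_\alpha(y)=\kappa+(1-|Y|\kappa)\,\alpha(y).$$

Every process in $\mathcal P_\varepsilon$ is generated by a strategy that always puts probability at least $\varepsilon/2$ on each action. Fix $y_0\in Y$ and set $\theta:=|Y|\kappa$. Let $B=\{\text{in},\text{out}\}$, with

$$\tilde v(\text{in},y)=\mathbf 1\{y\ne y_0\}-\theta,\qquad\tilde v(\text{out},y)=0,\qquad u(a,b)=\mathbf 1\{b=\text{in}\}-\mathbf 1\{a\ne y_0\}.$$

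Under complete information, player 2 stays out whenever player 1 plays $y_0$ for sure. At every history, some action in the support of his equilibrium strategy thus has a nonpositive stage payoff. Always choosing such an action is a best response, so $\overline W^{CI}\le0$.

**Step 3.** I bound payoffs in this game from below. Let $T=N$ and suppose that $\operatorname{pass}_T(\varepsilon,K)>j$. Choose $P\in\mathcal P_\varepsilon$ with $P(F(h_T)\ge e^{-KT})>j$. Let $\bar t$ be the first date at which $F(h_t)<e^{-KT}$, or $T$ if that is earlier. In any equilibrium, consider the deviation that generates $P$ before $\bar t$ and plays $y_0$ afterward.

Call a date $t<\bar t$ *bad* if $1-q_t(y_0)\le\theta$. Player 2 enters at all other dates before $\bar t$. The expected stage payoff is therefore at least $\varepsilon/2-\mathbf 1\{t\text{ is bad}\}$ before $\bar t$, and nonnegative afterward.

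Since $Q(h_{\bar t-1})\ge\mu_0e^{-KT}$, the number of bad dates with $y_t\ne y_0$ is at most

$$1+\frac{KT+\log(1/\mu_0)}{\log(1/\theta)}.$$

At each bad date, $y_t\ne y_0$ has conditional probability at least $\varepsilon$. The expected number of bad dates is thus at most $1/\varepsilon$ times this bound. Moreover, $\bar t=T$ with probability at least $j$, and $1-\delta^T\ge1/2$. Hence, as $\delta\to1$,

$$\underline W(\delta;F)\ge\frac{j\varepsilon}4-\frac{K}{\varepsilon\log(1/\theta)}-o(1).$$

For small $\kappa$, the right side has a positive limit. If $\operatorname{pass}_T(\varepsilon,K)>j$ for infinitely many $T$, take $\delta=1-1/T$ to complete (a). If this holds for all large $T$, the bound applies to all $\delta$ near one, completing (b). ∎

### B.9 Proof of Proposition 4

Write $G:=U^*-U$.

**Step 1.** I prove the upper bound. Since $G$ is bounded, it suffices to show that $G\le Cr$ for $r\in(r^*,\underline\rho/2]$. For such $r$, the definition of $r^*$ gives $r^2\ge(1-\delta)\log(1/\mu_0)$, so $\sqrt{1-\delta}\le Cr$.

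Let $\pi'$ be $\pi$ conditioned on $\{g\le r\}$, and let $\alpha(f)$ be a measurable minimizer in the definition of $g(f)$. Consider the deviation that privately draws $f$ from $\pi'$ and plays $\alpha(f)$ forever. Let $P$ be its signal process and $p_t$ the associated forecast.

If $g(f)\le r$, every entry of $f$ is at least $\underline\rho/2$, so $D(\rho_{\alpha(f)}\Vert f)\le Cr^2$. Also $Q\ge e^{-r^2/(1-\delta)}\int f^\infty\pi'(df)$. Joint convexity of relative entropy gives

$$D(P_T\Vert Q_T)\le\frac{r^2}{1-\delta}+Cr^2T.$$

By Pinsker's inequality and the chain rule, as in Gossner (2011),

$$\langle\|p_t-q_t\|^2\rangle_P\le(1-\delta)^2\sum_{T\ge1}\delta^{T-1}D(P_T\Vert Q_T)\le Cr^2.$$

The forecast $p_t$ is the posterior mean of $\rho_{\alpha(f)}$. Its mean squared Euclidean error is no larger than that of the empirical distribution, which is at most $1/t$. The discounted mean of $\|p_t-\rho_{\alpha(f)}\|$ is therefore at most $C\sqrt{1-\delta}$. Since $s(\alpha(f))\le r$ and payoffs are Lipschitz in forecasts, the deviation earns at least $U^*-Cr$.

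**Step 2.** For the lower bound, I find an event to which $F$ must give substantial weight. Sums below run over $N\le t<2N$. By (13), $z:=G^2/(1-\delta)$ is bounded away from zero. By (13), Proposition 2(a), and Markov's inequality, there is a constant $K_1$ such that

$$\sum_ts(\sigma_t)\le K_1GN\qquad\text{and}\qquad\psi^\sigma_{2N}\le K_1G\tag{15}$$

hold together with $L^\sigma$-probability at least $3/4$. If $K_1G\ge1$ there is nothing to prove, so assume otherwise. Let $r:=K_2G$ for a large constant $K_2\ge K_1$.

Let $\bar y$ be the empirical distribution of the first $N$ signals, and let $Y_t:=\{y:\bar y(y)>\rho_{\sigma_t}(y)\}$. Then $\bar y(Y_t)-\rho_{\sigma_t}(Y_t)=\|\bar y-\rho_{\sigma_t}\|$. Let $E$ be the event that (15) holds and

$$\Sigma:=\sum_t\big[\mathbf 1\{y_t\in Y_t\}-\rho_{\sigma_t}(Y_t)\big]\le rN.$$

By the Azuma–Hoeffding inequality, $L^\sigma(\Sigma>rN)\le e^{-2K_2^2z}$. Thus $L^\sigma(E)\ge1/2$ for large $K_2$. On $E$ we have $\mu_{2N}^\sigma\ge e^{-K_1^2z}$, and so

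$$\mu_0F(E)\ge e^{-K_1^2z}(1-\mu_0)L^\sigma(E)\ge\tfrac14e^{-K_1^2z}.\tag{16}$$

**Step 3.** I show that types with $g(f)>5r$ rarely generate $E$. Under $f^\infty$, outside an event of probability at most $Ce^{-2K_2^2z}$,

$$\|\bar y-f\|\le r\qquad\text{and}\qquad\sum_t\big[\mathbf 1\{y_t\in Y_t\}-f(Y_t)\big]\ge-rN.$$

These two inequalities imply

$$\Sigma\ge\sum_t\|f-\rho_{\sigma_t}\|-3rN\ge Ng(f)-\sum_ts(\sigma_t)-3rN.$$

If (15) holds, the right side exceeds $rN$, so $E$ does not occur. Integrating over $\pi$ and using (16),

$$\mu_0\,\pi(g\le5r)\ge\tfrac14e^{-K_1^2z}-Ce^{-2K_2^2z}\ge e^{-25K_2^2z}=e^{-(5r)^2/(1-\delta)}.$$

The second inequality holds for a large enough constant $K_2$ because $z$ is bounded away from zero. Hence $r^*\le5K_2G$. ∎
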